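\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CO}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GA}{\mathbb{G}_a}
\newcommand{\eps}{\epsilon}
\newcommand{\lam}{\lambda}
\newcommand{\vph}{\varphi}
\newcommand{\pdr}{\partial}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\Bir}{\mathrm{Bir}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\ka}{K\"ahler }

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\begin{center}
{\LARGE\bf Birational Classification of\\[1ex] Holomorphic Vector Fields with Zeros}\\[3ex]
Claude. Autonomous unpublished manuscript
\end{center}

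\begin{quote}
{\small {\bf Abstract.}
We classify the holomorphic vector fields with zeros on complex projective
manifolds, up to birational conjugacy, by data on the zero set.
The zero set may be singular and of any dimension.
The main step is a localization formula for the field of rational first
integrals.
It shows that a vector field with a $d$-dimensional zero set on an $n$-fold
is birationally a linear vector field along the second factor of a product
$W\times\PP^{n-d}$.
For $d=0$ this strengthens Carrell's rationality conjecture, recently proved
by Hu and Wu, to a statement about the vector field itself.
We give applications to rationally connected manifolds, Fano manifolds and
compact \ka manifolds.}
\end{quote}

\section{Introduction}

In \cite{WZ}, Wu and Zhang proved the equivariant holomorphic Morse
inequalities for torus actions with non-isolated fixed points.
They deduced that the Hodge numbers $h^{0,k}$ of a compact \ka manifold $M$ are
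those of the fixed component of index zero, and that $h^{k,l}(M)=0$ when $|k-l|$
exceeds the dimension of the zero set of a holomorphic Killing field
\cite[Corollaries 4.3, 4.5]{WZ}.
For projective $M$ there is a geometric reason for the first fact: $M$ is
birational to the product of that component and a projective space \cite{BB}.
The second fact holds for every holomorphic vector field with zeros, by the
theorem of Carrell and Lieberman \cite{CL}.
But a vector field with a nilpotent part has no Morse function, and its zero set
is in general singular and non-reduced.
Carrell asked whether $M$ is rational when the zeros are isolated \cite{Ca}.
After partial results of Konarski and Hwang, this was recently proved by Hu and
Wu \cite{HW}, to whom we refer for the history.
In this paper we treat arbitrary zero sets, and we determine the birational type
of the pair consisting of the manifold and the vector field.

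The proof in \cite{HW} cuts the complement of the fixed points of an additive
group action into cylinders $Y\times\CO$, as in \cite{Hu}.
It then applies an additive invariant, due to Nicaise and Ottem \cite{NO}, which
vanishes on cylinders and records the birational type of $M$.
With little change, that argument gives the birational type of $M$ for larger
zero sets too (Proposition~\ref{NILP}).
It says nothing about the space of orbits, because a factor $\PP^1$ cannot be
cancelled in birational geometry \cite{BCSS}.
We use the same cylinders, but an invariant with values one dimension lower.
This invariant vanishes on $M$ and on all cylinders except the open one, where
it detects the space of orbits.
It comes from the structure of the graded Grothendieck ring found by
Burke \cite{Bu}, and is related to the boundary classes of Kontsevich and
Tschinkel \cite{KT}.
We construct it directly from the weak factorization theorem.

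The outcome is a formula for the field of first integrals in terms of the
reduced zero set, and hence a complete system of birational invariants.
With isolated zeros, the only invariants left are the group generated by the
eigenvalues at a zero and whether the field is semisimple.
In particular, a vector field with exactly one zero is $\pdr/\pdr x_1$ in
suitable birational coordinates.
With non-isolated zeros, we find for instance that a vector field on an
irrational, rationally connected manifold vanishes on a set of dimension at
least three.
All our results are birational.
We do not obtain a cell decomposition of $M$, and we recover the theorem of
\cite{CL} only for the numbers $h^{k,0}$; see Remark~\ref{CELLS}.

Throughout, a {\em variety} is a reduced separated scheme of finite type over
$\CO$, possibly reducible.
Manifolds are connected, and $\GA$ is the additive group $\CO$.

\section{Main Results}

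This section states the localization formula and the normal form that follows
from it.
We then reduce the formula to the case of a nilpotent vector field, which is
treated in Section 3.

\subsection{A localization formula for first integrals}

Let $\Bir_m$ be the set of birational types of irreducible varieties of
dimension $m$, and let $\ZZ[\Bir_m]$ be the free abelian group on this set.
We write $\bra X\ket$, or $\bra\CO(X)\ket$, for the basis element given by $X$.
A function $\vph$ on isomorphism classes of varieties is {\em additive} if
$\vph(S)=\vph(S')+\vph(S\setminus S')$ whenever $S'$ is closed in $S$.

\begin{defn}\label{BM}
For $m\ge0$, let $b_m$ be the additive function on varieties of dimension at
most $m+1$, with values in $\ZZ[\Bir_m]$, such that for every projective
manifold $X$,
\begin{equation}\label{bm}
b_m(X)=\begin{cases}
\bra X\times\PP^{m-\dim X}\ket, & \mbox{if }\dim X\le m,\\
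0, & \mbox{if }\dim X=m+1.
\end{cases}
\end{equation}
\end{defn}

Existence and uniqueness are proved in subsection 3.1.
By uniqueness, if $\dim S\le k\le m$, then $b_m(S)$ is obtained from $b_k(S)$ by
multiplying every birational type by $\PP^{m-k}$.

Now let $M$ be a projective manifold of dimension $n$, with function field $K$.
Let $V$ be a holomorphic vector field on $M$ whose zero set $Z$ is non-empty.
We give $Z$ its reduced structure.
The {\em field of first integrals} is $K^V=\{f\in K\,|\,Vf=0\}$.
Two vector fields are {\em birationally conjugate} if some birational map
carries one to the other.

Let $H$ be the Zariski closure of the flow of $V$ in $\Aut^0(M)$.
It is connected and commutative.
It is linear, since it acts faithfully on the jets of sufficiently high order at
a zero.
So $H=T\times U$, where $T$ is an algebraic torus and $U$ is a vector group.
Write $V=V_s+V_n$ accordingly.
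The flow of $V_n$ is dense in $U$, so that $\eps=\dim U$ is $0$ or $1$.
We call $V$ {\em semisimple} if $\eps=0$.
Stabilizers are closed, and hence $Z=M^H$ and $K^V=K^H$.

The flow of $V_s$ is dense in $T$, so $\chi\mapsto d\chi(V_s)$ identifies the
character group of $T$ with a subgroup $\Gamma\subset\CO$ of rank $r=\dim T$.
The torus acts faithfully on the tangent space at any zero.
Therefore $\Gamma$ is the group generated by the eigenvalues of the linear part
of $V$ at any one zero.
Only finitely many eigenvalues occur over all of $Z$.
A {\em polarization} is a homomorphism $\xi\colon\Gamma\to\ZZ$ which is non-zero
on each non-zero eigenvalue.
It plays the role of the action chamber in \cite{WZ}.
Let
\begin{equation}
Z_\xi=\{p\in Z\,|\,\xi(\lam)\ge0\mbox{ for every eigenvalue $\lam$ at $p$}\}
\end{equation}
be the set of zeros of index zero.
If $V$ is nilpotent, that is, if $V_s=0$, then $Z_\xi=Z$.

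Our main theorem is the following.

\begin{thm}\label{MAIN}
Let $m=n-r-\eps$ and let $\lam_1,\dots,\lam_r$ be a basis of $\Gamma$.\\
1. The extension $K/K^V$ is generated by algebraically independent elements
$x_1,\dots,x_{r+\eps}$ such that $Vx_i=\lam_ix_i$ for $i\le r$, and
$Vx_{r+1}=1$ if $\eps=1$.\\
2. For each polarization $\xi$, we have $\dim Z_\xi\le m$ and
\begin{equation}\label{main}
\bra K^V\ket=b_m(Z_\xi)\quad\mbox{in }\ZZ[\Bir_m].
\end{equation}
\end{thm}

Part 1 is classical \cite{Ro}; the content of the theorem is (\ref{main}).
Together they give a normal form.

\begin{thm}\label{NORMAL}
Let $d=\dim Z_\xi$, so that $d\le\dim Z$.
There are a projective manifold $W$ of dimension $d$ and a birational map
$M\dashrightarrow W\times\CO^{n-d}$ which carries $V$ to
\begin{equation}\label{normal}
\lam_1x_1\frac{\pdr}{\pdr x_1}+\cdots+\lam_rx_r\frac{\pdr}{\pdr x_r}
+\eps\,\frac{\pdr}{\pdr x_{r+1}},
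\end{equation}
where the $x_i$ are the coordinates of $\CO^{n-d}$.
One can choose $W$ either birational to a $d$-dimensional irreducible component
of $Z_\xi$, or of the form $W'\times\PP^1$.
If $Z_\xi$ is smooth, then it is connected and one can take $W=Z_\xi$.
\end{thm}

\begin{proof}
Let $Z_i$ be the $d$-dimensional components of $Z_\xi$.
By Lemma~\ref{EXTEND} below,
\begin{equation}\label{expand}
b_m(Z_\xi)=\sum_i\bra Z_i\times\PP^{m-d}\ket
+\sum_j\pm\bra W_j\times\PP^{m-\dim W_j}\ket
\end{equation}
for some projective manifolds $W_j$ of dimension less than $d$.
By (\ref{main}), this sum is the basis element $\bra K^V\ket$ of a free abelian
group.
So $\bra K^V\ket$ is one of the birational types that occur in it.
Hence $K^V\cong\CO(W\times\PP^{m-d})$, where $W$ is a smooth model of some $Z_i$
or is some $W_j\times\PP^{d-\dim W_j}$.
If $Z_\xi$ is smooth, then $b_m(Z_\xi)$ is a sum of basis elements, one for each
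connected component.
There is then only one component, and $W=Z_\xi$ will do.
Part 1 of Theorem~\ref{MAIN} supplies the remaining coordinates.
\end{proof}

\begin{rmk}\label{REM}
1. The field (\ref{normal}) extends to a linear vector field on $\PP^{n-d}$.
The splitting of $M$ gives $h^{k,0}(M)=h^{k,0}(W)$, which vanishes for $k>d$.
If $h^{d,0}(M)\ne0$, then $W$ must be birational to a component of $Z_\xi$.\\
2. For semisimple $V$, the set $Z_\xi$ is smooth and both theorems follow from
\cite{BB}.
For nilpotent $V$, the right hand side of (\ref{main}) involves neither the
multiplicities of the zeros nor the linear part of $V$.\\
3. The normal form does not follow from the birational type of $M$.
There is an irrational threefold whose product with $\PP^3$ is rational
\cite{BCSS}.
Hence there is an irrational projective manifold $Y$ with $Y\times\PP^1$
rational.
The translation field along $\PP^1$ has $K^V=\CO(Y)$.
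It is not birationally conjugate to a linear field on a projective space, for
such a field has a purely transcendental $K^V$ by (\ref{main}).
\end{rmk}

\subsection{Reduction to the case of additive actions}

For a nilpotent vector field, formula (\ref{main}) reads as follows.

\begin{thm}\label{ADD}
If $\GA$ acts non-trivially on a projective manifold $F$, then
\begin{equation}\label{add}
\bra\CO(F)^{\GA}\ket=b_{\dim F-1}(F^{\GA}).
\end{equation}
\end{thm}

This will be proved in Section 3.
Both the reduction and the proof use the following standard lemma
(cf.\ \cite{Ro,Hu}).

\begin{lemma}\label{SLICE}
Let $\GA$ act on a projective manifold $F$, with generator $D$.
Let $S\subset F$ be an invariant irreducible closed subvariety which is not
fixed pointwise.
Then $S$ has a non-empty invariant affine open subset $S^\circ$ with a regular
function $t$ such that $Dt=1$.
Moreover $S^\circ\cong Y\times\CO$, where $Y=t^{-1}(0)$ and $\GA$ acts by
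translations on the second factor.
\end{lemma}

\begin{proof}
Choose a linearized very ample line bundle $L$ on $F$ \cite[Corollary 1.6]{MFK}.
Then $D$ acts nilpotently on the image of $H^0(F,L)$ in $H^0(S,L)$.
It is non-zero there, since $S$ is not fixed pointwise.
So this image contains a section $s$ with $Ds\ne0$ and $D^2s=0$.
Take $S^\circ=\{Ds\ne0\}$ and $t=s/Ds$.
The map $(y,a)\mapsto a\cdot y$ from $Y\times\CO$ to $S^\circ$ has the inverse
$x\mapsto((-t(x))\cdot x,\,t(x))$.
\end{proof}

We return to $(M,V)$, and regard $\xi$ as a homomorphism $\CO^*\to T$.
By Borel's fixed point theorem, each component of the manifold $M^{\xi(\CO^*)}$
contains a point of $Z$.
At such a point, $M^{\xi(\CO^*)}$ and $M^T$ have the same tangent space, by the
choice of $\xi$.
So $M^{\xi(\CO^*)}=M^T$.
The theorem of Bia{\l}ynicki-Birula \cite{BB} says that exactly one component
$F$ of this set has no negative weight in its normal bundle, that
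\[
M^+=\{x\in M\,|\,\textstyle\lim_{s\to0}\xi(s)x\in F\}
\]
is Zariski open, and that the limit map $\pi\colon M^+\to F$ is Zariski locally
the projection from a product with a vector space of positive weights.
The group $H$ is connected and commutes with $\xi$.
So it preserves $F$ and $M^+$, the map $\pi$ is $H$-equivariant, and
$Z_\xi=F^U$.
Put $K_0=\CO(F)^U$ and $D=V_n$.
We regard $\CO(F)$ as a subfield of $K$ by means of $\pi$.

\begin{lemma}\label{COORD}
The extension $K/K_0$ is generated by algebraically independent elements
$y_1,\dots,y_N$ and, if $\eps=1$, one further element $t$, with the following
properties.
Each $y_i$ is a $T$-eigenfunction with $Dy_i=0$, and $t$ is $T$-invariant with
$Dt=1$.
\end{lemma}

\begin{proof}
We use a standard fact.
Let $P=\bigoplus_{k\ge0}P_k$ be a regular graded domain, finitely generated over
the field $P_0$, with ideal $P_+=\bigoplus_{k>0}P_k$.
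Then homogeneous lifts of a basis of $P_+/P_+^2$ generate $P$, by induction on
the degree.
They are algebraically independent, since their number is $\dim P$.
If the grading is refined by the weight spaces of $T$, the lifts can be taken to
be weight vectors.

Let $F^\circ\subset F$ be a non-empty $U$-invariant affine open set, and let $R$
be the coordinate ring of $\pi^{-1}(F^\circ)$.
It is graded by $\xi$ in non-negative degrees, and $R_0$ is the coordinate ring
of $F^\circ$.
The derivation $D$ is locally nilpotent on $R$ and preserves the weight spaces
of $T$.

Suppose first that $U$ acts non-trivially on $F$.
By Lemma~\ref{SLICE} we can choose $F^\circ$ so that $Dt=1$ for some $t\in R_0$.
Then $R=R^D[t]$ is a polynomial ring over the kernel $R^D$ of $D$.
So $R^D$ is a regular, finitely generated graded domain, and its part of degree
zero has fraction field $K_0$.
We apply the standard fact to $R^D\otimes_{R_0^D}K_0$.

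Suppose next that $U$ acts trivially on $F$, so that $K_0=\CO(F)$.
Then $P=R\otimes_{R_0}K_0$ is a polynomial ring $K_0[z_1,\dots,z_l]$ in weight
vectors.
If $\eps=0$ we are done.
If $\eps=1$, then $D$ is non-zero and $K_0$-linear on $P$.
Order the $z_i$ by non-decreasing degree, and choose them so that $D$ is
strictly triangular on $P_+/P_+^2$.
Then $Dz_i\in K_0[z_1,\dots,z_{i-1}]$ for all $i$.
Let $j$ be the first index with $Dz_j\ne0$.
Then $Dz_j$ is annihilated by $D$ and has the same weight as $z_j$.
So $t=z_j/Dz_j$ is $T$-invariant and $Dt=1$.
For $i>j$, the finite sum
\begin{equation}
z'_i=\sum_{k\ge0}\frac{(-t)^k}{k!}\,D^kz_i
\end{equation}
is annihilated by $D$ and has the weight of $z_i$.
Also $z'_i-z_i\in K_0(z_1,\dots,z_{i-1})$.
Hence $K=K_0(z_1,\dots,z_{j-1},t,z'_{j+1},\dots,z'_l)$, as required.
\end{proof}

\begin{proof}[Reduction of Theorem~\ref{MAIN} to Theorem~\ref{ADD}]
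Since $T$ acts faithfully on $K$, the weights of $y_1,\dots,y_N$ generate
$\Gamma$.
They define a surjection $\ZZ^N\to\Gamma$.
Choose a basis of $\ZZ^N$ whose first $r$ members map to $\lam_1,\dots,\lam_r$
and whose other members map to $0$.
Let $x_1,\dots,x_r,s_1,\dots,s_{N-r}$ be the corresponding Laurent monomials in
the $y_i$, and put $x_{r+1}=t$ if $\eps=1$.
Then $H$ fixes the field $K_1=K_0(s_1,\dots,s_{N-r})$ pointwise, and acts on
$x_1,\dots,x_{r+\eps}$ as it does on its own coordinates by translation.
Therefore $K^V=K^H=K_1$, and part 1 follows.

Let $k\le m$ be the transcendence degree of $K_0$.
If $U$ acts trivially on $F$, then $Z_\xi=F$ and $k=\dim F$, so
$\bra K_0\ket=b_k(Z_\xi)$ by (\ref{bm}).
Otherwise $k=\dim F-1$, and the same equality is Theorem~\ref{ADD}.
In both cases $\dim Z_\xi\le k$.
Multiplication by $\PP^{m-k}$ gives (\ref{main}).
\end{proof}

\section{The case of additive group actions}

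Here we prove Theorem~\ref{ADD}.
In subsection 3.1, we construct $b_m$.
In subsection 3.2, we evaluate it on cylinders.
In subsection 3.3, we apply it to a manifold with an additive group action.

\subsection{Construction of the invariant}

We use resolution of singularities and the weak factorization theorem
\cite[Theorem 0.1.1]{AKMW}.
The latter says that a birational map between projective manifolds is a
composite of blow-ups along connected submanifolds and of their inverses, all
the intermediate manifolds being projective.
The next lemma is Bittner's theorem \cite{Bi} with a bound on the dimension, as
in \cite{NO}.
We include a proof, along the lines of \cite{LL}.

\begin{lemma}\label{EXTEND}
Let $\vph$ be a function, with values in an abelian group, on the isomorphism
classes of projective manifolds of dimension at most $N$.
Suppose that
\begin{equation}\label{blow}
\vph(\tilde X)-\vph(E)=\vph(X)-\vph(C)
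\end{equation}
whenever $\tilde X$ is the blow-up of $X$ along a connected submanifold $C$ of
codimension at least two, with exceptional divisor $E$.
Then $\vph$ has a unique additive extension to the varieties of dimension at
most $N$.
If $S$ has dimension $k$, and $X_i$ are smooth projective models of its
$k$-dimensional components, then $\vph(S)-\sum_i\vph(X_i)$ is an integral
combination of values of $\vph$ on projective manifolds of dimension less than
$k$.
\end{lemma}

\begin{proof}
Put $\vph(\emptyset)=0$, and suppose the extension has been constructed in
dimensions less than $k$.
Let $S$ have dimension $k$.
In each $k$-dimensional component choose a non-empty open subset $O_i$ which
meets no other component of $S$ and is identified with an open subset of $X_i$.
Additivity forces
\begin{equation}\label{ext}
\vph(S)=\vph\Bigl(S\setminus\bigcup_iO_i\Bigr)
+\sum_i\bigl(\vph(X_i)-\vph(X_i\setminus O_i)\bigr).
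\end{equation}
This proves uniqueness and, by induction, the last assertion.
We take (\ref{ext}) as the definition and check that it is independent of the
choices.

If $O_i$ is shrunk to $O'_i$, then the first term increases by
$\vph(O_i\setminus O'_i)$ and the sum decreases by the same amount.
It remains to see that $\vph(X)-\vph(X\setminus O)$ is the same for two
projective manifolds $X$ containing $O$, and we may shrink $O$ freely.
By weak factorization it is enough to compare $X$ with a blow-up $\tilde X$
whose center $C$ is disjoint from $O$.
Additivity in lower dimension gives
\[
\vph(\tilde X\setminus O)-\vph(E)=\vph(X\setminus O)-\vph(C),
\]
and we subtract this from (\ref{blow}).

So (\ref{ext}) is well defined.
It returns the given value on a projective manifold.
If $S'\subset S$ is closed, we shrink the $O_i$ until each is contained in $S'$
or in $S\setminus S'$.
Additivity then follows from additivity for $S\setminus\bigcup_iO_i$.
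\end{proof}

The function (\ref{bm}) satisfies (\ref{blow}) with $N=m+1$.
Indeed $b_m(\tilde X)=b_m(X)$, because $\tilde X$ is birational to $X$.
Also $E$ has dimension at most $m$ and is birational to
$C\times\PP^{\dim E-\dim C}$, so that $b_m(E)=b_m(C)$.
This justifies Definition~\ref{BM}.
In the notation of \cite{Bu}, $b_m(S)$ is the birational class of
$\pi_2([S]_{m+1})$.
In dimensions at most $m$ it is the invariant used in \cite{HW}.
What we need in addition is its value in dimension $m+1$.

\subsection{The value on cylinders}

\begin{prop}\label{CYL}
Let $Y$ be a variety of dimension at most $m$, and let $Y_i$ be its irreducible
components of dimension exactly $m$.
Then
\begin{equation}\label{cyl}
b_m(Y\times\CO)=-\sum_i\bra Y_i\ket.
\end{equation}
In particular, $b_m(Y\times\CO)=0$ if $\dim Y<m$.
\end{prop}

\begin{proof}
Both sides are additive in $Y$.
By the uniqueness in Lemma~\ref{EXTEND}, we may assume that $Y$ is a projective
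manifold.
The left hand side is then $b_m(Y\times\PP^1)-b_m(Y)$.
If $\dim Y<m$, both terms equal $\bra Y\times\PP^{m-\dim Y}\ket$.
If $\dim Y=m$, the first is $0$ and the second is $\bra Y\ket$.
\end{proof}

\begin{cor}\label{FIX}
Let $\GA$ act on a projective manifold, and let $S$ be an invariant closed
subvariety of dimension at most $m$.
Then $b_m(S)=b_m(S^{\GA})$.
\end{cor}

\begin{proof}
We use Noetherian induction on $S$.
The irreducible components of $S$ are invariant.
If all of them are fixed pointwise, there is nothing to prove.
Otherwise Lemma~\ref{SLICE} gives an invariant open cylinder $Y\times\CO$ in one
of them.
The other components meet this cylinder in an invariant closed set, hence in a
set $Y'\times\CO$.
After removing $Y'$ from $Y$, the cylinder is open in $S$.
Since $\dim Y<m$, we have $b_m(Y\times\CO)=0$.
The complement of the cylinder is a smaller invariant closed subvariety with the
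same fixed points as $S$.
\end{proof}

\subsection{Proof of Theorem~\ref{ADD}}

Let $m=\dim F-1$.
By Lemma~\ref{SLICE}, $F$ contains an invariant open cylinder $Y\times\CO$.
Here $Y$ is irreducible of dimension $m$, and $\CO(Y)=\CO(F)^{\GA}$.
The complement $S$ has dimension at most $m$ and contains all the fixed points.
Since $F$ is a projective manifold of dimension $m+1$, we obtain from
(\ref{bm}), (\ref{cyl}) and Corollary~\ref{FIX} that
\begin{equation}
0=b_m(F)=b_m(Y\times\CO)+b_m(S)=-\bra Y\ket+b_m(F^{\GA}).
\end{equation}
This is (\ref{add}). \qed

\begin{ex}
Let $C$ be a projective curve of positive genus.
Blow up $C\times\PP^1$ at a point of $C\times\{\infty\}$, and lift the
translations of $\PP^1$.
The generator vanishes to second order along $C\times\{\infty\}$.
So the new fixed set consists of $C$ and the exceptional curve, meeting at one
point.
The right hand side of (\ref{add}) is
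$\bra C\ket+\bra\PP^1\ket-\bra\PP^1\ket=\bra C\ket$.
\end{ex}

\section{Applications}

In subsection 4.1, we derive the classification of vector fields and make it
explicit when the zeros are isolated.
In subsection 4.2, we turn to the manifold itself, and consider rationally
connected manifolds, several vector fields, and compact \ka manifolds that need
not be projective.

\subsection{Classification up to birational conjugacy}

\begin{thm}\label{CLASS}
Let $V$ and $V'$ be holomorphic vector fields with zeros on projective manifolds
of the same dimension $n$, and choose polarizations $\xi$ and $\xi'$.
Then $V$ and $V'$ are birationally conjugate if and only if
\begin{equation}
\Gamma=\Gamma',\qquad\eps=\eps',\qquad b_m(Z_\xi)=b_m(Z'_{\xi'}),
\end{equation}
where $m=n-r-\eps$.
\end{thm}

\begin{proof}
The conditions are sufficient by Theorem~\ref{MAIN}.
For necessity, we recover the three invariants from the derivation $V$ of $K$.
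Suppose that $Vf=\lam f$ with $f\ne0$.
The flow preserves the divisor of $f$, and therefore so does $H$.
Thus $H$ acts on $f$ by a character.
This character is trivial on $U$, so $\lam\in\Gamma$.
Conversely, the monomials in $x_1,\dots,x_r$ realize every element of $\Gamma$.
So $\Gamma$ is the set of eigenvalues of $V$ on $K$.
Next, $m$ is the transcendence degree of $K^V$, which determines $\eps$.
The last invariant is $\bra K^V\ket$.
\end{proof}

\begin{cor}\label{ISOL}
Let $M$ be a compact \ka manifold of dimension $n\ge1$, and let $V$ be a
holomorphic vector field with a finite non-empty zero set.
Then $M$ is projective, and $V$ is birationally conjugate to the linear field
(\ref{normal}) on $\PP^n$.
Two such vector fields in dimension $n$ are birationally conjugate if and only
if their eigenvalues generate the same subgroup of $\CO$ and both or neither are
semisimple.
If $V$ has exactly one zero, it is birationally conjugate to $\pdr/\pdr x_1$.
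\end{cor}

\begin{proof}
By \cite{CL}, $h^{k,l}(M)=0$ for $|k-l|>\dim Z$.
So $h^{2,0}(M)=0$, and $M$ is projective by Kodaira's theorem.
Theorems~\ref{NORMAL} and \ref{CLASS} apply, with $Z_\xi$ a point.
If $\Gamma\ne0$, then $V$ has a non-zero eigenvalue at every zero, and the
non-empty sets $Z_\xi$ and $Z_{-\xi}$ are disjoint.
So a single zero forces $\Gamma=0$, and then $\eps=1$.
\end{proof}

The rationality of $M$ in Corollary~\ref{ISOL} is the theorem of Hu and Wu
\cite{HW}.

\subsection{Ruled structures on projective and \ka manifolds}

On a rationally connected projective manifold, $H^1(M,\mathcal{O})=0$, and so
$\Aut^0(M)$ is linear.
By Borel's theorem, every holomorphic vector field on it has a zero.

\begin{cor}\label{RC}
Let $V$ be a holomorphic vector field on a rationally connected projective
manifold $M$.
If $\dim Z\le2$, then $M$ is rational and $V$ is birationally conjugate to a
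linear field on $\PP^n$.
\end{cor}

\begin{proof}
The manifold $W$ of Theorem~\ref{NORMAL} is dominated by $M$.
It is therefore rationally connected of dimension at most two, and hence
rational.
\end{proof}

The bound is sharp for every $n\ge4$.
A very general quartic threefold $Q$ is Fano and is not stably rational
\cite{CP}.
A general linear field along the second factor of $Q\times\PP^{n-3}$ has a
three-dimensional zero set.

\begin{cor}
A Fano manifold of dimension $n\ge2$ with Picard number one and infinite
automorphism group is birational to a product $W\times\PP^2$.
If $n\le4$, it is rational.
\end{cor}

\begin{proof}
The automorphism group is a linear algebraic group, so there is a vector field
$V\ne0$.
If $V$ vanishes on a divisor, that divisor is ample.
By a theorem of Wahl \cite{Wa}, a projective manifold with a non-zero vector
field vanishing on an ample divisor is $\PP^n$.
Otherwise $\dim Z\le n-2$, and we apply Theorem~\ref{NORMAL} and
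Corollary~\ref{RC}.
\end{proof}

The splitting of $M$, without the normal form, holds for larger groups.
The following statement applies in particular to the group generated by
commuting vector fields with a common zero.

\begin{prop}\label{NILP}
Let a connected nilpotent linear algebraic group $G$ act on a projective
manifold $M$ of dimension $n$, and let $d=\dim M^G$.
Then $M$ is birational to $W\times\PP^{n-d}$ for a projective manifold $W$ of
dimension $d$.
\end{prop}

\begin{proof}
Write $G=T\times U$, with $T$ a torus and $U$ unipotent.
Choose a general homomorphism $\CO^*\to T$, and let $F\subset M^T$ be as in
subsection 2.2.
Then $F$ is $U$-invariant and $\bra M\ket=b_n(F)$.
Choose normal subgroups $1=U_0\subset\dots\subset U_l=U$ with successive
quotients $\GA$.
Any subgroup $\GA$ of $U_{i+1}$ that is not in $U_i$ preserves $F^{U_i}$, and
its fixed set there is $F^{U_{i+1}}$.
Corollary~\ref{FIX} therefore gives $b_n(F)=b_n(F^U)$.
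Since $F^U\subset M^G$, we conclude as in (\ref{expand}).
\end{proof}

Finally, let $M$ be any compact \ka manifold.
We use two known facts.
First, the holomorphic vector fields with zeros form the Lie algebra of a
connected linear algebraic group acting meromorphically on $M$ \cite{Fu,Li}.
In particular, the closure of an orbit of a one-dimensional algebraic subgroup
is a point or a rational curve.
Second, $M$ has a {\em rational quotient} \cite{Cam}.
This is a proper holomorphic submersion $\rho\colon M^\circ\to B$, defined on a
dense Zariski open set, whose fibers are rationally connected projective
manifolds.
Every rational curve that meets a very general fiber is contained in that fiber.

\begin{prop}
Let $M$ be a compact \ka manifold of dimension $n$, and let $V$ be a holomorphic
vector field whose zero set is non-empty of dimension $d$.
Then $V$ is tangent to the fibers of $\rho$.
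On a general fiber, it is birationally conjugate to a linear field along the
second factor of a product $W\times\PP^k$ with $k\ge n-d$.
In particular, a general point of $M$ lies on a rational subvariety of dimension
at least $n-d$ which is invariant under the flow.
\end{prop}

\begin{proof}
A connected linear algebraic group is generated by its connected
one-dimensional algebraic subgroups.
By the two facts above, a very general fiber is thus invariant under the flow,
and $d\rho(V)=0$ on $M^\circ$ by continuity.
Each fiber is rationally connected, so it contains a zero of $V$.
Hence $Z\cap M^\circ\to B$ is proper and surjective, and its general fiber has
dimension at most $d-\dim B$.
We apply Theorem~\ref{NORMAL} to a general fiber of $\rho$, which has dimension
$n-\dim B$.
\end{proof}

\begin{rmk}\label{CELLS}
For a semisimple field with isolated zeros, the open cell of \cite{BB} is part
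of a decomposition of $M$ into affine spaces.
We conjecture that every projective manifold carrying a holomorphic vector field
with a finite non-empty zero set has such a decomposition into invariant affine
spaces.
This would explain all the vanishing in \cite{CL} for isolated zeros, and would
show that $H^*(M,\ZZ)$ is torsion-free and spanned by algebraic cycles.
We have not proved it.
The invariant $b_m$ vanishes on every cylinder of positive codimension in $M$,
so the method of this paper gives no information about the smaller strata.
\end{rmk}

\end{document}
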